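# A FOURTH-ROOT THRESHOLD FOR QUANTUM COHERENCE IN MAGNETIC GRAINS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the tunneling dynamics of an ensemble of magnetic grains, each coupled to $N$ interacting nuclear spins, directly from the quantum Hamiltonian and with a bound on the error. When nuclear coflips are negligible, coherent oscillations appear once the tunnel splitting $\Delta$ exceeds $N^{1/4}/T_2$, and they are absent in a range of powers of $N$ below this scale. The condition $\Delta\gg N^{1/3}/T_2$ of Prokof'ev and Stamp is therefore not necessary. We obtain the line shape through the whole crossover, and show that above threshold the envelope of the oscillations changes from $t^{-1/2}$ to $t^{-2}$.

---

Nuclear spins are a basic obstacle to coherent tunneling in nanomagnets. Prokof'ev and Stamp [1] showed that the hyperfine bias holds most grains of an ensemble off resonance. The rest oscillate only if few nuclei flip with the magnetisation, and only if the bias stays nearly fixed for a period. They solved the dynamics for noninteracting nuclei. For interacting nuclei they let the bias perform a random walk [2,3], and estimated that coherence needs

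$$\Delta\gg N^{1/3}/T_2 ,\tag{1}$$

where $T_2^{-1}$ is the strength of the internuclear coupling.

Later work has clarified several limits. A static bath gives oscillations decaying as $t^{-1/2}$ [4]. A moving bath is usually replaced by an Ornstein–Uhlenbeck field [5,6], which is again a random walk at short times. Coherent dynamics has then been calculated for motionally narrowed baths [5], or for $\Delta$ larger than the whole hyperfine width [6,7]. Incoherent tunneling has also been treated in detail [8]. We know of no controlled calculation, starting from interacting nuclei, in the range $T_2^{-1}\ll\Delta\ll N^{1/2}/T_2$ to which (1) refers. We give one below, and it changes the exponent.

The reason for the change is simple. Let $B$ be the bias operator and $v_o$ the rms value of $\dot B$. In an unpolarised bath the rms change of $B$ in a time $t$ is at most $v_ot$, with $v_o\sim N^{1/2}/T_2^2$. This is the familiar short-time moment law [9], and it excludes a random walk for $t\ll T_2$. Near the threshold a tunneling period is much shorter than $T_2$. The bias should therefore drift at a steady rate, moving by $v_o/\Delta$ in a period, and resonance should survive if

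$$g\equiv v_o/\Delta^2\ll1,\qquad\text{i.e.}\qquad \Delta\gg N^{1/4}/T_2 .\tag{2}$$

This argument is not a proof. The operators $B$ and $\dot B$ do not commute, and the grain acts back on the nuclei. The signal also comes from a vanishing fraction of the grains, so even a small absolute error could swamp it. We first state the results, then solve the drifting two-level problem, and then prove that it describes the quantum bath.

**(i) <u>The Spin Environment</u>:** We use the effective Hamiltonian of Ref. [1] without coflips, which is the setting of (1):

$$H=\tfrac12\Delta\,\tau_x+\tfrac12\tau_zB+H_N,\qquad B=\sum_{k=1}^N\omega_k\sigma_k^z .\tag{3}$$

Here $\vec\tau$ describes the giant spin, $H_N$ acts on the nuclei, and $\hbar=1$. As in Ref. [1], $N$ is even. Traces are normalised to ${\rm tr}\,1=1$, and $\|X\|_r=({\rm tr}|X|^r)^{1/r}$. The bias velocity is $V=i[H_N,B]$, and $v_o=\|V\|_2$.

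For an operator $X=\sum_ac_a\sigma^a$, expanded in products of Pauli matrices, let $|X|_{\rm loc}$ be the maximum over $k$ of the sum of $|c_a|$ over products involving site $k$. Let $\omega_o$ be the mean of the $\omega_k$. We assume, for some fixed $c>0$:

- **(a)** $H_N$ contains one- and two-spin terms, with $|H_N|_{\rm loc}\le T_2^{-1}\ln N$.
- **(b)** $|\omega_k-\omega_o|\le T_2^{-1}$. Either $H_N$ conserves $\sum_k\sigma_k^z$, or $|\omega_o|\le T_2^{-1}$.
- **(c)** $\sum_k(\omega_k-\omega_o)^2\ge cN/T_2^2$ and $v_o^2\ge cN/T_2^4$.

The logarithm in (a) admits dipolar couplings in three dimensions. As in (1), the hyperfine spread and the internuclear coupling are of the same order. Nakamura–Suhl and secular dipolar interactions conserve the polarisation, so for them $\omega_o$ is arbitrary. For example, $H_N=\sum_{k<l}[J_{kl}(\sigma_k^x\sigma_l^x+\sigma_k^y\sigma_l^y)+K_{kl}\sigma_k^z\sigma_l^z]$ gives

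$$v_o^2=8\sum_{k<l}J_{kl}^2(\omega_k-\omega_l)^2 .\tag{4}$$

We take $N$ large, and write $X\lesssim Y$ for $X\le C(\ln N)^CY$, with $C$ depending only on $c$.

Start the grains in $|\!\uparrow\rangle$, with the nuclei maximally mixed. Let $R(t)$ be the fraction found reversed at time $t$. The correlation function studied in Ref. [1] is $P(t)=1-2R(t)$. The density of biases at zero, smoothed on the scale $T_2^{-1}$, is

$$W_0=\int_{-T_2/3}^{T_2/3}\frac{du}{2\pi}\,\phi(u),\qquad \phi(u)=\prod_k\cos\omega_ku .\tag{5}$$

Let $p(b,v,t)$ be the flip probability for the Hamiltonian $\frac12[\Delta\tau_x+(b+vt)\tau_z]$, switched on at $t=0$. Put $I(t;v)=\int p\,db$. A bar denotes the average over a centred Gaussian $v$ of variance $v_o^2$.

*Main result.* For $\Delta T_2\ge1$ and $0\le t\le T_2/3$, with $w=\Delta+v_ot$,

$$\big|R(t)-W_0\bar I(t)\big|\lesssim W_0\,w\left[\frac{v_ot^3}{T_2}+\frac{v_ot^2}{N^{1/4}}+\frac{wT_2}{N^{1/2}}\right].\tag{6}$$

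The function $\bar I$ is given exactly by

$$\bar I(t)=\Delta^2\int_0^\infty\frac{1-\cos\omega t}{\omega^2}\,\bar\Lambda(\omega)\,d\omega ,\tag{7}$$

$$\Lambda(\omega)=(2-q)\,F_0^2(\eta,\rho)+q\,G_0^2(\eta,\rho).\tag{8}$$

Here $F_0$ and $G_0$ are the regular and irregular $s$-wave Coulomb functions [10], and

$$\eta=\frac{\Delta^2}{4|v|},\qquad \rho=\frac{\omega^2}{2|v|},\qquad q=e^{-2\pi\eta}.$$

The number $q$ is the Landau–Zener survival probability.

The spectrum of $P(t)$ is thus $2\pi W_0\Delta^2\bar\Lambda(\omega)/\omega^2$, to the resolution allowed by the times for which (6) is accurate. The line shape of Ref. [1] is the static case, $\Lambda=\omega\,\theta(\omega-\Delta)/\sqrt{\omega^2-\Delta^2}$. In units of $\Delta$, the interactions enter $\bar\Lambda$ only through $g$.

*The threshold.* Put $\Delta T_2=N^\gamma$ and let $N\to\infty$. For $1/5<\gamma<1/4$ and any fixed $\Delta t\ge1$, there are no oscillations:

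$$R(t)=\tfrac\pi2W_0\Delta^2t\,[1+o(1)] .\tag{9}$$

For $1/4<\gamma<1/2$ and any fixed $\Delta t$, the oscillations are those of a frozen bath:

$$R(t)=\tfrac\pi2W_0\Delta\left[\int_0^{\Delta t}J_0(x)\,dx+o(1)\right].\tag{10}$$

*The coherence time.* Define $t_*=(12\Delta/v_o^2)^{1/3}$. For $1/4<\gamma<2/5$ and $\Delta^{-1}\le t\le Kt_*$, with any fixed $K$,

$$\frac{2R(t)}{\pi W_0\Delta}=1+\sqrt{\frac{2}{\pi\Delta t}}\;{\rm Im}\,\frac{e^{i(\Delta t-\pi/4)}}{\sqrt{1-it^3/t_*^3}}+O\!\Big(\frac1{\Delta t}\Big)+o\big((\Delta t_*)^{-1/2}\big).\tag{11}$$

The envelope changes from $t^{-1/2}$ to $t^{-2}$ when $\Delta t$ reaches $\Delta t_*=(12/g^2)^{1/3}$. At $\gamma=1/3$, where (1) would allow about one period, there are $N^{1/9}$ periods before this happens, up to logarithms.

**(ii) <u>The Drifting Bias</u>:** We begin with some elementary bounds. Put $\epsilon=b+vt$. The Heisenberg derivative of $\Delta\tau_x+\epsilon\tau_z$ is $v\tau_z$, so the operator norm of $b[\tau_z(t)-\tau_z]$ is at most $2(\Delta+|v|t)$. Combining this with Duhamel's formula for the derivatives gives

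$$\sqrt p\le\min\Big(1,\frac{\Delta+|v|t}{|b|}\Big),\qquad|\partial_bp|\le t,\qquad|\partial_vp|\le\tfrac12t^2\sqrt p .\tag{12}$$

In particular $I\le4(\Delta+|v|t)$. Since $I$ is even in $v$, we take $v>0$.

*Exact solution* [11]. Write the Bloch vector as $\hat z+\vec n(\epsilon,t)$. Then

$$(\partial_t+v\partial_\epsilon)\vec n=(\Delta,0,\epsilon)\times\vec n-\Delta\hat y,\qquad\vec n(\epsilon,0)=0 .$$

By (12), $n_z=-2p$ is integrable in $\epsilon$ and $n_x,n_y$ are square integrable, with norms growing at most polynomially in $t$.

Transform with $e^{-st-ik\epsilon}$, for $s>0$. Put $a=s+ivk$, and call the transform of $n_y$ simply $y(k)$. The other two components are $-iy'/a$ and $\Delta y/a$, and

$$-\Big(\frac{y'}a\Big)'+\Big(a+\frac{\Delta^2}a\Big)y=-\frac{2\pi\Delta}s\,\delta(k).\tag{13}$$

The Laplace transform of $I$ is $\tilde I(s)=-\Delta y(0)/2s$.

In the variable $z=-ia^2/v$, the homogeneous equation becomes Whittaker's equation, $y_{zz}=(\frac14-i\eta/z)y$. Let $\mathcal W_\kappa(z)\sim e^{-z/2}z^\kappa$ denote the Whittaker function with second index $\frac12$.

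As $k$ runs over the real line, $\arg z$ runs from $-3\pi/2$ to $\pi/2$, and ${\rm Re}\,z=2sk$. The square-integrable solutions are therefore $\mathcal W_{i\eta}(z)$ for $k>0$ and $\mathcal W_{-i\eta}(e^{i\pi}z)$ for $k<0$. Their Wronskian in $z$ is $e^{\pi\eta}$. Matching at $k=0$, with $a^{-1}\partial_k=2\partial_z$, gives

$$\tilde I(s)=\frac{\pi\Delta^2}{2s^2}X(s),\qquad X(s)=e^{-\pi\eta}\,\mathcal W_{i\eta}\Big(\frac{-is^2}v\Big)\mathcal W_{-i\eta}\Big(\frac{is^2}v\Big).\tag{14}$$

To continue this to imaginary $s$ we use three standard facts [10]:

- $H^\pm\equiv G_0\pm iF_0=e^{\pi\eta/2\pm i\varsigma}\,\mathcal W_{\mp i\eta}(\mp2i\rho)$, with $\varsigma$ real.
- $F_0$ is entire in $\rho$.
- $G_0-\pi^{-1}(e^{2\pi\eta}-1)F_0\ln\rho$ is entire in $\rho$.

For $-\pi/2\le\arg s\le-\pi/4$, set $\rho=e^{i\pi}s^2/2v$. Then

$$X=q\,H^+(\rho)H^-(\rho e^{-2\pi i})=q\,H^+H^--2i(1-q)F_0H^+ .\tag{15}$$

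At $s=-i\omega$ the real part of (15) is (8).

The function $X$ is bounded in the right half-plane. It is finite at $s=0$. At large $|s|$, boundedness follows from the Whittaker asymptotics, using (14) for $|\arg s|\le\pi/4$ and (15) or its conjugate elsewhere. Poisson's formula then gives

$$X(s)=\frac{2s}\pi\int_0^\infty\frac{\Lambda(\omega)\,d\omega}{s^2+\omega^2}.$$

Inverting the Laplace transform and averaging the nonnegative integrand over $v$ proves (7). As a check, $\Lambda(0)=(1-q)/2\pi\eta$, so $I\simeq v(1-q)t$ at long times. This is the Landau–Zener flux.

*Fast drift.* We use the representation

$$\mathcal W_{i\eta}(z)=\frac{e^{-z/2}}{\Gamma(1-i\eta)}\int_0^\infty e^{-x}x^{-i\eta}(z+x)^{i\eta}\,dx .$$

For $z=2i\rho$, the ratio $|z+x|/|z+1|$ lies between $1$ and $x$. After the phase $|z+1|^{i\eta}$ is removed, the factor multiplying $e^{-x}$ therefore differs from $1$ by at most $\eta(2|\ln x|+\pi/2)$. Hence $F_0^2+G_0^2=1+O(\eta)$ and $\Lambda=1+O(\eta)$, uniformly in $\omega$, for $\eta\le1$.

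The remaining velocities may be taken to be $|v|<\Delta^2$. They have probability $O(1/g)$, and for them $I\le8\Delta^2t$ when $\Delta t\ge1$. For large $g$ we obtain

$$\bar I=\tfrac\pi2\Delta^2t\,[1+O(g^{-1}\ln g)],\qquad\Delta t\ge1 .\tag{16}$$

*Slow drift.* At fixed $\Delta t$ and $g\to0$, (12) and dominated convergence give the static result $\bar I/\Delta\to\frac\pi2\int_0^{\Delta t}J_0$.

For longer times set $\Delta=1$, $E=\sqrt{1+\epsilon^2}$ and $\cos\vartheta=\epsilon/E$. In the frame that follows the field and precesses with it, the residual generator has size $|\dot\vartheta|=|v|/E^2$ and rotates at frequency $E$. One integration by parts in its Duhamel equation gives

$$1-2p=\cos\vartheta_0\cos\vartheta_t+\sin\vartheta_0\sin\vartheta_t\cos\!\int_0^t\!E\,dt'+O\Big(\frac{|v|}{E_0^3}+\frac{|v|}{E_t^3}+v^2\!\int_0^t\!\frac{dt'}{E^4}\Big).$$

The remainder integrates over $b$ to $O(|v|+v^2t)$. The nonoscillating part contributes $\pi/2+O(v^2t^2)$ to $I$, because

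$$2(1-\cos\vartheta_0\cos\vartheta_t)=\sin^2\vartheta_0+\sin^2\vartheta_t+(\cos\vartheta_0-\cos\vartheta_t)^2 .$$

In the oscillating part put $x=b+vt/2$. The phase is $t\psi(x)$, where

$$\psi(x)=\int_{-1/2}^{1/2}\sqrt{1+(x+vts)^2}\,ds .$$

This function is even and strictly convex, with $\psi(0)=1+v^2t^2/24+O(v^4t^4)$. Both $\psi''(0)$ and the amplitude at $x=0$ equal $1+O(v^2t^2)$. The amplitude and its derivatives decay at least as $x^{-2}$. Stationary phase therefore applies uniformly for $|v|t\le1$, and for $t\ge1$ it gives

$$I=\frac\pi2+\sqrt{\frac\pi{2t}}\,\sin\Big(t-\frac\pi4+\frac{v^2t^3}{24}\Big)+O\big(|v|+v^2t^2+v^4t^{9/2}+t^{-3/2}\big).\tag{17}$$

For $|v|t>1$, (17) follows directly from $I\le4(1+|v|t)$.

The Gaussian average of $e^{iv^2t^3/24}$ is $(1-it^3/t_*^3)^{-1/2}$. For $t\le Kt_*$ we have $v_o=O(t^{-3/2})$, so the averaged remainder is $O(1/t)$.

*Exponents.* It remains to compare these results with the error in (6). Divided by $W_0\Delta$, and up to logarithms, its three terms are:

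| Regime | Error terms |
|---|---|
| $\gamma<1/4$, fixed $\Delta t$ | $N^{1-5\gamma},\ N^{3/4-4\gamma},\ N^{1/2-3\gamma}$ |
| $\gamma\ge1/4$, fixed $\Delta t$ | $N^{1/2-3\gamma},\ N^{1/4-2\gamma},\ N^{\gamma-1/2}$ |
| $\gamma>1/4$, $t\le Kt_*$ | $N^{\gamma-1/2},\ N^{2\gamma/3-5/12},\ N^{\gamma-1/2}$ |

The first row vanishes for $\gamma>1/5$, and the second for $\gamma<1/2$. The third is small compared with $(\Delta t_*)^{-1/2}\sim N^{(1-4\gamma)/6}$ for $\gamma<2/5$. Thus (9)–(11) follow from (6).

**(iii) <u>Control of the Quantum Bath</u>:** We now prove (6), in units $T_2=1$. We sort the grains by their initial bias and estimate errors in a norm that is insensitive to the rarity of each group.

The tool is quantum hypercontractivity [12]. If $X$ is Hermitian and each of its terms acts on at most $m$ spins, then $\|X\|_r\le(r-1)^{m/2}\|X\|_2$ for $r\ge2$. We take $r=\ln N$.

For traceless $X$ we also have $\|X\|_2^2=\sum_a|c_a|^2\le N|X|_{\rm loc}^2$. For few-spin operators, $|[X,Y]|_{\rm loc}\le C|X|_{\rm loc}|Y|_{\rm loc}$. By (b), the term $\omega_o\sum_k\sigma^z_k$ either commutes with $H_N$ and $V$ or has $|\omega_o|\le1$. Hence $|V|_{\rm loc}\lesssim1$, and

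$$\|V\|_r,\ \|[B,V]\|_r,\ \|[H_N,V]\|_r\ \lesssim N^{1/2}\lesssim v_o .\tag{18}$$

Divide $[-N^2,N^2]$ into intervals of length $N^{-2}$. Let $\Pi$ be the spectral projector of $B$ for one of them, centred at $b$, and suppose that ${\rm tr}\,\Pi\ge N^{-10}$. Write $\langle\cdot\rangle_\Pi$ for expectations in the state $|\!\uparrow\rangle\langle\uparrow\!|\otimes\Pi$, normalised, and $R_\Pi$ for the flip probability from this state. Hölder's inequality gives

$$\|X\|_\Pi\equiv\langle X^\dagger X\rangle_\Pi^{1/2}\le(2N^{10})^{1/r}\|X\|_r\le C\|X\|_r .\tag{19}$$

The last norm is unchanged when $X$ is multiplied by unitaries on either side. This lets us use (18) at any stage of the evolution.

*Grains off resonance.* Let $D=\tau_z(t)-\tau_z$, so that $\|D\|_\Pi=2\sqrt{R_\Pi}$. The exact Heisenberg equations are $\dot B=V$ and $\frac d{dt}(\Delta\tau_x+B\tau_z)=\tau_zV$. Since

$$DB=\tau_z(t)[B-B(t)]+(B\tau_z)(t)-B\tau_z ,$$

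they give $\|DB\|_r\le2\Delta+2t\|V\|_r\lesssim w$. On $\Pi$ we have $|B-b|\le N^{-2}$, so

$$\sqrt{R_\Pi}\lesssim f(b)\equiv\min(1,w/|b|).\tag{20}$$

*The drift is linear.* The operator $U=e^{iH_Nt}e^{-iHt}$ gives the same flip probabilities as $e^{-iHt}$. It is generated by $\frac12[\Delta\tau_x+\tau_z(B+tV+\mathcal E(t))]$, where Taylor's theorem gives $\|\mathcal E(t)\|_r\le\frac12t^2\|[H_N,V]\|_r$.

Let $U_b$ be generated by $\frac12[\Delta\tau_x+\tau_z(b+tV)]$. Duhamel's formula reads

$$U(t)-U_b(t)=-\frac i2\int_0^tU(t,s)\,\tau_z\,[B-b+\mathcal E(s)]\,U_b(s)\,ds .$$

We write $(B-b)U_b=[B,U_b]+U_b(B-b)$. A second use of Duhamel's formula gives $\|[B,U_b(s)]\|_r\le\frac14s^2\|[B,V]\|_r$. Thus $\|U-U_b\|_\Pi\lesssim N^{-2}t+v_ot^3$.

The only nuclear operator in $U_b$ is $V$. Its flip probability is therefore $\int p\,d\nu$, where $\nu$ is the distribution of $V$ in our state. By (12) and (19), this probability is $\lesssim f(b)^2$. Together with (20), we obtain

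$$\Big|R_\Pi-\int p(b,v,t)\,d\nu(v)\Big|\lesssim f(b)\,(N^{-2}t+v_ot^3).\tag{21}$$

*The velocity is Gaussian.* We adapt Stein's method of exchangeable pairs [13]. Since $V=\sum_ac_a\sigma^a$ is a commutator with $B$, each of its terms has $\sigma^x$ or $\sigma^y$ on $n_a=1$ or $2$ sites. Let $V_k$ collect the terms with $\sigma^x$ or $\sigma^y$ at site $k$. Let $Y_k$ be the same sum with coefficients $c_a/n_a$, so that $\sum_kY_k=V$.

The operator norms of $Y_k$, $V_k$ and $[V,V_k]$ are $\lesssim1$. The operator $Z=\sum_kY_kV_k$ has trace $v_o^2$, terms on at most three sites, and $|Z|_{\rm loc}\lesssim1$. Treating its Hermitian and anti-Hermitian parts separately gives $\|Z-v_o^2\|_r\lesssim N^{1/2}$.

Conjugation by $\sigma_k^z$ preserves $\Pi$, reverses $Y_k$, and sends $V$ to $V'=V-2V_k$. Hence

$$2\langle Y_ke^{i\theta V}\rangle_\Pi=\big\langle Y_k\,(1-e^{i\theta V'}e^{-i\theta V})\,e^{i\theta V}\big\rangle_\Pi .$$

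The product $e^{i\theta V'}e^{-i\theta V}$ has derivative $-2iV_k$ at $\theta=0$. Its second derivative has the operator norm of $2[V,V_k]-4V_k^2$, which is $\lesssim1$.

Put $\chi(\theta)=\langle e^{i\theta V}\rangle_\Pi$. Summing over $k$ gives $|\chi'+\theta\langle Ze^{i\theta V}\rangle_\Pi|\lesssim N\theta^2$. By (19), for $\theta>0$,

$$|\chi'+v_o^2\theta\chi|\lesssim N^{1/2}\theta+N\theta^2 .$$

Integrating, with $\chi_o=e^{-v_o^2\theta^2/2}$, we find

$$|\chi-\chi_o|\lesssim(N^{1/2}+N\theta)\,v_o^{-2}(1-\chi_o)\lesssim\theta .$$

Esseen's smoothing inequality [14] bounds the difference of the two distribution functions by $C[\int_0^T|\chi-\chi_o|\,d\theta/\theta+1/(v_oT)]$. With $T=v_o^{-1/2}$ this is $\lesssim N^{-1/4}$.

Let $v_1=e^{30}v_o\ln N$. Markov's inequality for $|V|^r$ gives $\nu(|v|>v_1)\le N^{-20}$, and the Gaussian obeys the same bound. Replace $p$ outside $[-v_1,v_1]$ by its values at the endpoints, integrate by parts, and use (12). With (21), the result is

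$$|R_\Pi-\bar p(b,t)|\lesssim f(b)\,\big[N^{-2}t+v_ot^3+N^{-1/4}v_ot^2\big]+N^{-20}.\tag{22}$$

*The sum over biases.* The characteristic function of $B$ is $\phi(u)$. For $|u|\le1/3$, write $\omega_ou=n\pi+x$ with $|x|\le\pi/2$. Since $N$ is even, $\phi=\prod_k\cos[x+(\omega_k-\omega_o)u]$. Using $|\cos y|\le e^{-y^2/5}$ for $|y|\le2$, and (c), we get

$$|\phi(u)|\le e^{-N(x^2+cu^2)/5}.$$

Moreover $\phi>0$ for $|x|\le1$. It is bounded below by a positive constant on the set $|u|,|x|\le N^{-1/2}$, whose measure is at least of order $1/N$. Splitting the last integral below at $|u|=N^{-1/2}\ln N$, we conclude that

$$\frac1N\lesssim W_0,\qquad\int_{-1/3}^{1/3}|\phi|\,du\lesssim W_0,\qquad\int_{-1/3}^{1/3}|u\phi|\,du\lesssim\frac{W_0}{N^{1/2}} .\tag{23}$$

Esseen's concentration inequality [14] states that ${\rm Prob}(|B|\le\ell)\le C\ell\int_{|u|\le1/\ell}|\phi|\,du$. This is $\lesssim W_0\ell$ for $\ell\ge3$. Summing over dyadic ranges of $|b|$ then gives $\sum_\Pi f(b)\,{\rm tr}\,\Pi\lesssim W_0w$.

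Three small contributions remain:

- Intervals with ${\rm tr}\,\Pi<N^{-10}$ have total weight at most $2N^{-6}$.
- Biases $|B|>N^2$ contribute $\lesssim w^2N^{-4}$, by the bound on $DB$ and by (12).
- Replacing $b$ by the actual value of $B$ in $\bar p$ costs at most $N^{-2}t$.

By (23), these and the $N^{-2}$ and $N^{-20}$ terms of (22) are all $\lesssim W_0w^2N^{-1/2}$. Summing (22) therefore gives

$$|R-{\rm tr}\,\bar p(B,t)|\lesssim W_0w\,\big[v_ot^3+N^{-1/4}v_ot^2+wN^{-1/2}\big].$$

Finally let $\hat p(u)=\int\bar p(b,t)\cos ub\,db$, so that $\hat p(0)=\bar I$. The Dyson series in $\Delta$ expresses $p$ as a superposition of factors $e^{ibu}$ with $|u|\le t$. Thus $\hat p$ vanishes for $|u|>t$, and

$${\rm tr}\,\bar p(B,t)-W_0\bar I=\int_{-1/3}^{1/3}\frac{du}{2\pi}\,\phi(u)\,[\hat p(u)-\hat p(0)] .$$

By (12), $|\hat p(u)-\hat p(0)|\le w^2\int(1-\cos ub)\,b^{-2}db=\pi w^2|u|$. The last bound in (23) now completes the proof of (6).

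**(iv) <u>Consequences for Experiments</u>:** At a given splitting, a grain can tolerate $N\ll(\Delta T_2)^4$ nuclei rather than $N\ll(\Delta T_2)^3$. The quantity to compare with $\Delta^2$ is $v_o$, which can be computed from the structure using (4). At isotopic abundance $x$ the mean of (4) scales as $x^2$, so (2) translates into the purity requirement $x\ll\Delta^2/v_o(x=1)$. The signal still comes from a fraction $\sim W_0\Delta$ of the grains. Its decay (11) measures $v_o$, and its power-law tail distinguishes it from the exponential tail of the Ornstein–Uhlenbeck model [6].

Weak coflips leave the threshold in place. For integer giant spin, restore the factor $\cos A$ of Ref. [1] in the tunneling term, with $A=\sum_k\alpha_k\vec n_k\cdot\vec\sigma_k$ and $\lambda=\frac12\sum_k\alpha_k^2$. Then $\|1-\cos A\|_2\le\frac12\|A\|_4^2\le\sqrt3\lambda$. Since $\sqrt R=\frac12\|[\tau_z,e^{-iHt}]\|_2$, Duhamel's formula shows that $\sqrt R$ changes by at most $\frac{\sqrt3}2\lambda\Delta t$. Thus (9) and (10) persist if $\lambda\ll(W_0\Delta)^{1/2}$. The ferritin estimates of Ref. [1], $\lambda\sim4\times10^{-5}$ with a resonant fraction $2\times10^{-3}$, meet this condition easily.

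The results are asymptotic in $N$, and we have not optimised the constants. For the 5000 protons of ferritin, (1) and (2) differ only by a factor of about two, and our error bound is not numerically useful there. The proof does not reach a full period for $\gamma\le1/5$, nor times beyond $T_2$. Strong coflips, electrons and phonons remain separate constraints on an experiment, as analysed in Ref. [1].

---

**References and notes**

[1] N. V. Prokof'ev and P. C. E. Stamp, *Quantum Coherence in Magnetic Grains*, arXiv:cond-mat/9511015. The line shape and the criterion are their Eqs. (7) and (8). Our $\Delta$ is their $4\tilde\Delta_o|\cos\Phi|$.

[2] N. V. Prokof'ev and P. C. E. Stamp, Rep. Prog. Phys. **63**, 669 (2000).

[3] Ref. [1] prints an rms bias change linear in $t$. However, the estimate that follows it, and the criterion itself, use the square-root law of a random walk.

[4] J. M. Taylor and M. D. Lukin, Quantum Inf. Process. **5**, 503 (2006); F. H. L. Koppens *et al.*, Phys. Rev. Lett. **99**, 106803 (2007).

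[5] J. F. Fernández, *Coherence in magnetic quantum tunneling*, arXiv:cond-mat/0110540. This paper also discusses the older picture of incoherent tunneling as a sequence of Landau–Zener passages.

[6] V. V. Dobrovitski, A. E. Feiguin, R. Hanson and D. D. Awschalom, Phys. Rev. Lett. **102**, 237601 (2009); K. Rabenstein, V. A. Sverdlov and D. V. Averin, arXiv:cond-mat/0401519. These works average a phase quadratic in Gaussian noise, as we do after Eq. (17).

[7] P. C. E. Stamp and I. S. Tupitsyn, Phys. Rev. B **69**, 014401 (2004).

[8] N. A. Sinitsyn and N. V. Prokof'ev, Phys. Rev. B **67**, 134403 (2003); A. Vijayaraghavan and A. Garg, arXiv:0811.0010.

[9] J. H. Van Vleck, Phys. Rev. **74**, 1168 (1948); P. W. Anderson and P. R. Weiss, Rev. Mod. Phys. **25**, 269 (1953).

[10] *NIST Digital Library of Mathematical Functions*, Chapters 13 and 33.

[11] At fixed $v$ the problem is that of a Dirac particle in a constant electric field. Related confluent hypergeometric spectra occur in the Franz–Keldysh effect of QED; see H. Taya, arXiv:1812.03630. Averaging such an edge over random fields goes back to D. Redfield, Phys. Rev. **130**, 916 (1963).

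[12] A. Montanaro and T. J. Osborne, *Quantum boolean functions*, Chicago J. Theor. Comput. Sci. (2010); A. Montanaro, J. Math. Phys. **53**, 122206 (2012), Sec. 3.

[13] C. Stein, *Approximate Computation of Expectations* (IMS, 1986). The characteristic-function form of the method is due to A. N. Tikhomirov, Theory Probab. Appl. **25**, 790 (1980).

[14] V. V. Petrov, *Sums of Independent Random Variables* (Springer, 1975), Chapters III and V.
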